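\documentclass{article}
\usepackage{amssymb}
\def\real{\mathbb{R}}
\def\E{{\cal E}}

\begin{document}

\centerline{\bf A rule of signs for Euler configurations}
\bigskip
\centerline{12/2026}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sl Abstract.} Three particles with real masses, not all zero, interact
through a force proportional to the power $b$ of the distance. Albouy and Fu
proved that they have at most three collinear central configurations if $b<0$,
and at most five if $0<b<1$. We give a short proof. The number of
configurations with the ordering $1,2,3$, when finite, is bounded by the number
of sign variations in the list $m_1+m_2$, $-bm_1$, $bm_3$, $-m_3-m_2$. If $b<0$,
the lists of the three orderings have together at most three variations, one
for each pair of particles.

\bigskip
\centerline{\bf 1. Introduction}
\medskip

Three bodies on a line may rotate rigidly under their mutual attraction. Euler
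[Eul] showed that for three positive masses this happens for exactly three
shapes, one for each choice of the middle body. Three aligned point vortices
may also move rigidly. Their vorticities have arbitrary signs, and the shapes
are given by a cubic equation. The interaction is proportional to $r^{-2}$ in
the first problem and to $r^{-1}$ in the second.

Albouy and Fu [AlF] explained why the number three occurs twice: it is the
upper bound for all real masses and all interactions $r^b$ with $b<0$. For
$0<b<1$ they obtained the bound five. They also proved that, for any real $b$,
a given ordering carries at most three shapes, apart from some explicit
exceptions. This bound for one ordering already appears in Albouy's note [Alb].

The only proof we know of the bounds on the total number is that of [AlF]. A
second derivative of the equation is transformed into a sum of four monomials,
and Rolle's theorem is applied. For $b<0$ this leaves up to four roots in each
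ordering. Going down from twelve to three requires the exclusion of the fourth
root, a series of auxiliary inequalities, expansions at the collisions, a
control of the multiple roots, and a discussion of the relative sizes of the
masses.

{\sl Rules of signs.} Euler's own argument was to count the sign variations of
a polynomial and to invoke Descartes' rule. Laguerre [Lag] proved this rule in
a way that does not need polynomials: one divides by a suitable term and
differentiates, which removes one variation and at most one root. The same
proof applies to sums of shifted powers $\sum c_i(x+t_i)^a$. The resulting rule
is traditionally credited to Sylvester when $a$ is a positive integer. For real
$a$ it is found in Bhatia and Jain [BhJ] and in the proof of Proposition 2.3 of
[Jai]; see also Proposition 2.2 of [Kha]. It is an instance of the variation
diminishing property studied in [Kar].

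Our Lemma 5.1 is this known rule, with its known proof, the sum being replaced
by an integral. We add two observations. The first is that the equation of
Euler configurations is such an integral, with signs that can be read on the
masses. The second is that the sign variations of the three orderings should be
counted together, pair of particles by pair of particles. No result of the
quoted works is used without proof.

\bigskip
\centerline{\bf 2. Euler configurations}
\medskip

\noindent 2.1. {\sl Definitions.} We keep the notation of [AlF]. Let
$(m_1,m_2,m_3,b)\in\real^4$. To three distinct real numbers $x_1,x_2,x_3$ we
associate
$$\gamma_i=\sum_{k\neq i}m_k(x_i-x_k)|x_i-x_k|^{b-1}.$$
They form an {\sl Euler configuration} if, for some $\lambda\in\real$, we have
$\gamma_j-\gamma_i=\lambda(x_j-x_i)$ for all $i,j$. This property is invariant
under the maps $x\mapsto\alpha x+\beta$, $\alpha\neq0$, and configurations are
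counted up to these maps. {\sl Cell $j$} is the set of configurations where
particle $j$ lies between the two others. The number of Euler configurations in
Cell $j$ is $\E_j$, and $\E=\E_1+\E_2+\E_3$. Any statement about Cell 2 passes
to the other cells by renumbering the particles.

The number of {\sl variations} of a list of real numbers is its number of sign
changes, once the zero terms are deleted.

\medskip
\noindent 2.2. {\sl The Newtonian case as a guide.} If $b=-2$, the ratio
$s=(x_3-x_2)/(x_2-x_1)$ of an Euler configuration of Cell 2 is a positive root
of Euler's quintic, whose coefficients are
$$m_1+m_2,\quad 3m_1+2m_2,\quad 3m_1+m_2,\quad
-3m_3-m_2,\quad -3m_3-2m_2,\quad -m_3-m_2.$$
The first three have the signs of $m_1+m_2$, $m_1+\frac23m_2$,
$m_1+\frac13m_2$, which move monotonically from $m_1+m_2$ towards $m_1$. The
last three behave symmetrically. So the quintic has no more variations than the
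list $m_1+m_2$, $m_1$, $-m_3$, $-m_3-m_2$. For an irrational $b$ there is no
polynomial, but we will see that the short list survives.

\bigskip
\centerline{\bf 3. A rule of signs. The results}
\medskip

For $\{i,j,k\}=\{1,2,3\}$, let $V_j$ be the number of variations of the list
$$m_i+m_j,\qquad -bm_i,\qquad bm_k,\qquad -m_k-m_j.\eqno(3.1)$$
Exchanging $i$ and $k$ reverses the list and changes all its signs, so $V_j$ is
well defined.

\medskip
\noindent 3.1. {\sl Proposition.} For any $(m_1,m_2,m_3,b)\in\real^4$, either
$\E_j\leq V_j$ or all the configurations of Cell $j$ are Euler configurations.

\medskip
We will deduce the three theorems of [AlF], numbered there 3.6 (with the
exceptions of Proposition 3.5), 3.8 and 3.9. The second one is the main
theorem.

\medskip
\noindent 3.2. {\sl Theorem.} We have $\E_2=\infty$ in the following cases:
(i) $m_1=m_2=m_3=0$; (ii) $b=0$, $m_1=-m_2=m_3$; (iii) $b=1$;
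(iv) $b=2$, $m_1=m_3$, $m_2=0$; (v) $b=3$, $m_1=m_2=m_3$.
In all the other cases, $\E_2\leq3$.

\medskip
\noindent 3.3. {\sl Theorem.} Let the masses be real and not all zero. Then
$\E\leq3$ if $b<0$, and $\E\leq5$ if $0<b<1$.

\medskip
\noindent 3.4. {\sl Theorem.} Let $b<1$. If two masses are positive and the
third is non-negative, each cell contains exactly one Euler configuration.

\bigskip
\centerline{\bf 4. The formulas}
\medskip

Each configuration of Cell 2 has a unique representative
$(x_1,x_2,x_3)=(-1,x,1)$, with $-1<x<1$. We have
$$\gamma_2-\gamma_1=(m_1+m_2)(1+x)^b+m_3\bigl(2^b-(1-x)^b\bigr),$$
$$\gamma_3-\gamma_2=(m_3+m_2)(1-x)^b+m_1\bigl(2^b-(1+x)^b\bigr).$$
The Euler configurations of the cell are the roots in $]-1,1[$ of the function
$F=(\gamma_2-\gamma_1)/(1+x)-(\gamma_3-\gamma_2)/(1-x)$, that is
$$\begin{array}{rcl}
F(x)&=&\displaystyle(m_1+m_2)(1+x)^{b-1}-m_1\frac{2^b-(1+x)^b}{1-x}\\[3mm]
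&&\displaystyle{}+m_3\frac{2^b-(1-x)^b}{1+x}-(m_3+m_2)(1-x)^{b-1}.
\end{array}\eqno(4.1)$$

The extreme terms are multiples of $(1-tx)^{b-1}$, taken at $t=-1$ and at
$t=1$. The middle terms fill in the intermediate values of $t$. Indeed,
integrating
$$\frac{\partial}{\partial t}\Bigl(\frac{1-tx}{1+t}\Bigr)^b
=-b(1+x)\frac{(1-tx)^{b-1}}{(1+t)^{b+1}}$$
from $0$ to $1$, we find
$$\frac{2^b-(1-x)^b}{1+x}=b\int_0^1(1-tx)^{b-1}w(t)\,dt,\qquad
w(t)=\frac{2^b}{(1+|t|)^{b+1}}>0.$$
Changing $(x,t)$ into $(-x,-t)$ gives the other quotient as the same integral
from $-1$ to $0$. Thus
$$F(x)=\int_{[-1,1]}(1-tx)^{b-1}\,d\mu(t),\eqno(4.2)$$
where the signed measure $\mu$ consists of two atoms and two densities:
$$\begin{array}{c|c|c|c}
\{-1\}&]-1,0[&]0,1[&\{1\}\\ \hline
m_1+m_2&-bm_1\,w(t)\,dt&bm_3\,w(t)\,dt&-m_3-m_2
\end{array}\eqno(4.3)$$
The signs of $\mu$ on these four pieces are those of the list $(3.1)$.

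For non-negative masses we will rather collect the terms of $(4.1)$ mass by
mass. With $\sigma(r)=(2^{b-1}-r^{b-1})/(2-r)$,
$$F(x)=-2m_1\sigma(1+x)+m_2\bigl((1+x)^{b-1}-(1-x)^{b-1}\bigr)
+2m_3\sigma(1-x).\eqno(4.4)$$

\bigskip
\centerline{\bf 5. The proofs}
\medskip

We need two lemmas. A measure is said to have {\sl constant sign} if it is
non-negative or non-positive.

\medskip
\noindent 5.1. {\sl Lemma.} Let $a\in\real$ and let $\nu$ be a finite signed
measure on $[-1,1]$. Suppose that $(\tau_1-t)\cdots(\tau_n-t)\,d\nu(t)$ has
constant sign, for some $n\geq0$ and $\tau_1,\dots,\tau_n\in[-1,1]$. Then, on
$]-1,1[$, the function $f(x)=\int(1-tx)^a\,d\nu(t)$ is identically zero or has
at most $n$ roots.

\smallskip
{\sl Proof.} As $1-tx\geq1-|x|>0$, the case $n=0$ is clear, and we may
differentiate under the integral. For $n\geq1$,
$$\frac{d}{dx}\,\frac{f(x)}{(1-\tau_nx)^a}
=\frac{a}{(1-\tau_nx)^{a+1}}\int(1-tx)^{a-1}(\tau_n-t)\,d\nu(t).$$
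By induction on $n$, the right hand side has at most $n-1$ roots or is
identically zero. In the first case Rolle's theorem concludes. In the second,
$f$ is a constant multiple of $(1-\tau_nx)^a$, so it is identically zero or has
no root. QED

\medskip
\noindent 5.2. {\sl Lemma.} If $b<1$ and the masses are non-negative and not
all zero, $F$ is strictly decreasing.

\smallskip
{\sl Proof.} The function $r\mapsto r^{b-1}$ is strictly decreasing and
strictly convex. The slope $\sigma(r)$ of its chord between $r$ and $2$ is
therefore strictly increasing. So the factor of each mass in $(4.4)$ is
strictly decreasing. QED

\medskip
\noindent{\sl Proof of Proposition 3.1.} Take $j=2$. Each variation of the list
$(3.1)$ occurs between two of the pieces $(4.3)$. Associate to it the right
endpoint $\tau$ of the first of these two pieces. The factor $\tau-t$ is
non-negative up to this piece, included, and non-positive on the following
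ones. The product of $\mu$ by these $V_2$ factors thus has constant sign, and
Lemma 5.1 applies to $(4.2)$. QED

\medskip
\noindent{\sl Proof of Theorem 3.2.} A list of four terms has at most three
variations. It only remains to decide when $F\equiv0$. For $b=0,1,2,3$, the
function $F$ is respectively
$$\frac{m_1+m_2}{1+x}-\frac{m_3+m_2}{1-x},\qquad 0,\qquad 2(m_3-m_1)+2m_2x,$$
$$6(m_3-m_1)+2(2m_2-m_1-m_3)x,$$
which gives (ii)--(v). For any other $b$, if $F\equiv0$, the relations
$$F^{(n)}(0)=(1-b)(2-b)\cdots(n-b)\int t^n\,d\mu(t),\qquad n=0,1,2,3,$$
show that every polynomial of degree at most 3 has zero integral with respect
to $\mu$. As $w$ is even and $b\neq0$, the polynomials $1-t^2$ and $t(1-t^2)$
give $m_3-m_1=0$ and $m_3+m_1=0$. The polynomial $t$ then gives $m_2=0$. This
is (i). QED

\medskip
\noindent{\sl Proof of Theorem 3.3.} No cell is in one of the cases (i)--(v),
so $\E\leq V$, where $V=V_1+V_2+V_3$. A small change of the masses preserves
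the signs of the non-zero terms of the lists $(3.1)$, and so cannot decrease
$V$. To bound $V$ we may therefore assume that no term is zero.

Then $V$ is the number of negative products of two consecutive terms. The three
lists provide nine such products, three for each pair $\{i,j\}$ of particles:
$$-bm_i(m_i+m_j),\qquad -bm_j(m_i+m_j),\qquad -b^2m_im_j.$$
They come respectively from the lists of Cell $j$, Cell $i$ and Cell $k$. If
$m_im_j<0$, exactly one of the first two is negative, and the third is
positive. If $m_im_j>0$, the first two have the sign of $-b$, and the third is
negative.

If $b<0$, each pair thus contributes exactly one variation, and $V=3$.

Let $0<b<1$. If one of the given masses is positive and another is negative,
this remains true after the small change. Exactly one pair then has $m_im_j>0$,
and $V=3+1+1=5$. Otherwise we may suppose that the given masses are
non-negative, since changing all their signs does not affect $\E$. Lemma 5.2
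gives at most one root in each cell. QED

\medskip
\noindent{\sl Proof of Theorem 3.4.} For $b<1$ and any masses, $(4.1)$ gives
$$\lim_{x\to-1}\frac{F(x)}{(1+x)^{b-1}}=m_1+m_2,\qquad
\lim_{x\to1}\frac{F(x)}{(1-x)^{b-1}}=-m_3-m_2.\eqno(5.1)$$
So each cell contains a root as soon as the three sums $m_i+m_j$ are positive.
Here they are, and the root is unique by Lemma 5.2. QED

\bigskip
\centerline{\bf 6. Remarks and a question}
\medskip

\noindent 6.1. {\sl The bounds are reached.} Theorem 3.4 gives $\E=3$ for each
$b<0$. The other extreme cases are found in the family $m_1=m_3=1$, which is
completely described in [AlF]. We only check what is needed. Let $b<1$,
$b\neq0$ and $m_2=-1+\varepsilon$. The function $F$ is odd, and
$$F'(0)=2(b+1-2^b)+2(b-1)\varepsilon.$$
The expression $b+1-2^b$ is strictly concave and vanishes at $0$ and $1$, so it
has the sign of $b$. Choose $\varepsilon$ small, with this same sign. Then $F$
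has the sign of $b$ just to the right of $0$ and, by $(5.1)$, the opposite sign
near $1$. Hence $\E_2=3$. If $0<b<1$ the three sums $m_i+m_j$ are positive,
Cells 1 and 3 also contain a root, and $\E=5$.

\medskip
\noindent 6.2. {\sl Several roots in one cell.} The longest step in [AlF] is
Lemma 3.7. It states in particular that, for $b<0$, $\E_2\geq2$ forces
$m_1m_3>0$, $m_1m_2<0$ and $\min(|m_1|,|m_3|)<|m_2|$. We did not need this, but
it can be read on the list $m_1+m_2$, $m_1$, $-m_3$, $-m_3-m_2$. If
$m_1\geq0\geq m_3$, two variations would require both extreme terms to be
negative, while their sum is $m_1-m_3\geq0$. If $m_1$ and $m_3$ are positive,
two variations require $m_1+m_2<0$ or $m_3+m_2<0$. The remaining cases follow
by changing all the signs.

\medskip
\noindent 6.3. {\sl Larger exponents.} The count $V=5$ only used $b>0$. So
$\E\leq5$ also holds for any $b>1$ when two masses have opposite signs. If
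$1<b<2$, the function $r^{b-1}$ is increasing and strictly concave, and the
proof of Lemma 5.2 shows that $F$ is strictly increasing for non-negative
masses, not all zero. The bound $\E\leq5$ of Theorem 3.3 therefore extends to
$1<b<2$.

\medskip
\noindent 6.4. {\sl Four particles.} Albouy and Fu ask for the maximal number
of collinear central configurations of four particles with real masses. There
are then two equations in two unknowns, and Lemma 5.1 does not apply. Can the
number of isolated solutions in each ordering still be bounded, for $b<0$, by a
rule that only reads the signs of the sums of consecutive masses?

\bigskip
\centerline{\bf References}
\medskip

\noindent[Alb] A. Albouy, {\sl Generalized Euler's configurations and
Kushnirenko problem}, note of 8/2003 with an addendum of 3/2006,\hfil\break
{\tt perso.imcce.fr/alain-albouy/Albouy\_Hasselt\_2003.pdf}

\noindent[AlF] A. Albouy, Y. Fu, {\sl Euler configurations and quasi-polynomial
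systems}, Regul.\ Chaotic Dyn.\ 12 (2007) pp.\ 39--55. We quote the numbering
of arXiv:math-ph/0603075

\noindent[BhJ] R. Bhatia, T. Jain, {\sl Inertia of the matrix $[(p_i+p_j)^r]$},
J.\ Spectr.\ Theory 5 (2015) pp.\ 71--87

\noindent[Eul] L. Euler, {\sl De motu rectilineo trium corporum se mutuo
attrahentium}, Novi Comm.\ Acad.\ Sci.\ Petrop.\ 11 (1765) pp.\ 144--151

\noindent[Jai] T. Jain, {\sl Hadamard powers of some positive matrices}, Linear
Algebra Appl.\ 528 (2017) pp.\ 147--158, arXiv:1803.06803

\noindent[Kar] S. Karlin, {\sl Total Positivity}, vol.\ 1, Stanford University
Press (1968)

\noindent[Kha] A. Khare, {\sl Multiply positive functions, critical exponent
phenomena, and the Jain--Karlin--Schoenberg kernel}, arXiv:2008.05121 (2020)

\noindent[Lag] E. Laguerre, {\sl M\'emoire sur la th\'eorie des \'equations
num\'eriques}, J.\ Math.\ Pures Appl., s.\ 3, t.\ 9 (1883) pp.\ 99--146

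\end{document}
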